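\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathsf E}
\providecommand{\e}{\mathrm e}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Gaussian regularization in $L_1$ without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Building on work of Eldan and Lee, Lehec proved that the
Ornstein--Uhlenbeck semigroup $(Q_t)$ improves on Markov's inequality:
if $f$ is a probability density with respect to the Gaussian measure
$\gamma_n$, then
\[
\gamma_n(\{Q_tf>r\})\leq C\,\frac{\max(1,t^{-1})}{r\sqrt{\log r}},
\quad \forall r>1 ,
\]
with $C$ universal. We give a short proof of this theorem, using only
Mehler's formula, integration by parts and the Cauchy--Schwarz
inequality.
\end{abstract}

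\section{Introduction}
Throughout, $\gamma_n$ is the standard Gaussian measure on $\R^n$.
The Ornstein--Uhlenbeck semigroup is given by Mehler's formula
\begin{equation}\label{OU}
Q_tf(x)=\int_{\R^n}f\left(\e^{-t}x+\sqrt{1-\e^{-2t}}\,y\right)\gamma_n(dy).
\end{equation}
By Nelson's hypercontractivity theorem~\cite{nelson}, $Q_t$ improves
the integrability of functions in $L_p(\gamma_n)$ when $p>1$. For
$p=1$ that theorem gives no gain. If $f\geq0$ has integral $1$, the
obvious bound on $\gamma_n(\{Q_tf>r\})$ is Markov's, namely $1/r$.
Talagrand~\cite{talagrand} conjectured, for the corresponding
semigroup on the discrete cube, that it can be improved by a factor
tending to $0$ as $r\to\infty$, uniformly in $f$ and in the dimension.

In the Gaussian case, Ball, Barthe, Bednorz, Oleszkiewicz and
Wolff~\cite{ball-etc} obtained an improvement with a constant
depending on $n$. Eldan and Lee~\cite{eldan-lee} proved the first
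dimension--free bound, optimal up to a power of $\log\log r$, and
Lehec~\cite{lehec} reached the optimal order $1/(r\sqrt{\log r})$.
These two proofs perturb a stopped F\"ollmer drift, and they apply to
all semi--log--convex densities. For log--convex densities, Gozlan,
Madiman, Roberto and Samson~\cite{gmrs}, and independently van Handel,
derived a sharp bound from Ehrhard's inequality. On the cube, the
conjecture was proved by Chen~\cite{chen} up to a $\log\log$ factor,
and then in full by Lu, Guo and Fang~\cite{lgf}.

The simplest earlier proof of Lehec's theorem that we know of is due
to Shaposhnikov~\cite{shap}. He stops the F\"ollmer drift when the
density reaches $r$ and extends it so that its total displacement
vanishes. He then estimates the resulting stochastic integral by means
of a martingale representation, a conditional form of Girsanov's
theorem and It\^o's formula for the entropy. He also treats the cube,
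by a parallel argument with stopped discrete martingales.

The proof below involves no drift, martingale, stopping time or change
of measure, and it quotes no functional inequality. It consists in
estimating one weighted energy, defined in~\eqref{energy}, from both
sides. The upper bound is Cauchy--Schwarz, and the lower bound comes
from differentiating one explicit integral along the semigroup.

We found this proof by dualizing Shaposhnikov's, and it owes three
ideas to~\cite{shap}: applying the chain rule at the level $r$,
conditioning on the variable at which $f$ is evaluated, and using that
a function with values in $[0,1]$ has variance at most $1/4$. Cutting
off the entropy at the level $r$ goes back to~\cite{eldan-lee}, and
differentiating a functional along the semigroup is the classical
method of Bakry and \'Emery, see~\cite{bgl}. Our contribution is the
energy~\eqref{energy} and the function~\eqref{Psi}, which together
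replace the stochastic construction.

\section{Main results}
We prove Lehec's theorem in the following form.
\begin{thm}\label{thm-main}
Suppose that $f\geq0$ and $\int f\,d\gamma_n=1$. For $t>0$ set
$\sigma=\sqrt{1-\e^{-2t}}$. Then for all $r>1$
\[
\gamma_n(\{Q_tf>r\})\leq\frac4{\sigma\,r\sqrt{\log r}} .
\]
\end{thm}
Since $\sigma^{-2}\leq1+\frac1{2t}$, we have
$4/\sigma\leq5\max(1,t^{-1/2})\leq5\max(1,t^{-1})$. So this
contains~\cite[Theorem~1]{lehec}, with $C=5$. The dependence on $t$ is
the same as in~\cite{shap}, where the numerical constant is better
($1/\sqrt2$ in place of $4$). The dependence on $r$ is optimal, as
exponential functions show, see~\cite[Section~2]{lehec}.

The method also gives the more general statement
of~\cite[Theorem~3]{lehec}, which is not treated in~\cite{shap}.
\begin{thm}\label{thm-semi}
Suppose that $F$ is smooth and positive, that $\int F\,d\gamma_n=1$
and that $\nabla^2\log F\geq-\beta\,\mathrm{id}$ for some
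$\beta\geq0$. Then for all $r>1$
\[
\gamma_n(\{F>r\})\leq\frac{4\sqrt{1+\beta}}{r\sqrt{\log r}} .
\]
\end{thm}
This extension plays no part in the proof of Theorem~\ref{thm-main},
and we postpone it to Section~\ref{sec-semi}. We obtain
Theorem~\ref{thm-main} from a version in which the indicator function
is smoothed.
\begin{thm}\label{thm-smooth}
In the setting of Theorem~\ref{thm-main}, the function $F=Q_tf$
satisfies
\[
\int\left(\frac F{F+r}\right)^2d\gamma_n
\leq\frac1{\sigma\,r\sqrt{\log r}} .
\]
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
The integrand is at least $1/4$ on $\{F>r\}$.
\end{proof}

\section{Preliminaries: the semigroup}
Let $\mathcal A$ be the class of smooth functions that are bounded, as
is each of their derivatives. Call \emph{regular density} an element
of $\mathcal A$ which is bounded below by a positive constant and has
integral $1$ with respect to $\gamma_n$. The semigroup preserves
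$\mathcal A$ and the set of regular densities. For $g\in\mathcal A$,
formula~\eqref{OU} shows that $\nabla Q_sg=\e^{-s}Q_s\nabla g$ and
that $Q_sg\to\int g\,d\gamma_n$ pointwise and boundedly as
$s\to\infty$.

If $Z,Z'$ are independent standard Gaussian vectors, we write
\[
Z_s=\e^{-s}Z+\sqrt{1-\e^{-2s}}\,Z' .
\]
The pairs $(Z,Z_s)$ and $(Z_s,Z)$ have the same law, so~\eqref{OU}
gives
\begin{equation}\label{cond}
\E[g(Z)\mid Z_s]=Q_sg(Z_s).
\end{equation}

Next, $\partial_sQ_sg=LQ_sg$, where $L=\Delta-\langle x,\nabla\rangle$
satisfies
$\int g_1Lg_2\,d\gamma_n=-\int\langle\nabla g_1,\nabla g_2\rangle\,d\gamma_n$.
Let $u=Q_sg$ and $v=Q_sF$, with $g\in\mathcal A$ and $F$ a regular
density, and let $\Psi$ be smooth on $\R\times(0,\infty)$.
Differentiating under the integral and integrating by parts, we get
\begin{equation}\label{flow}
\frac d{ds}\int\Psi(u,v)\,d\gamma_n
=-\int\Big(\Psi_{uu}|\nabla u|^2+2\Psi_{uv}\langle\nabla u,\nabla v\rangle
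+\Psi_{vv}|\nabla v|^2\Big)\,d\gamma_n .
\end{equation}
This is legitimate because $(u,v)$ stays in a compact subset of the
domain of $\Psi$, while $Lu$ and $Lv$ grow at most linearly, uniformly
in $s$. The case $\Psi=u^2$ is the usual formula for the variance. It
shows that if $0\leq g\leq1$ then
\begin{equation}\label{var}
\int_0^\infty\!\!\int|\nabla Q_sg|^2\,d\gamma_n\,ds
=\frac12\mathrm{Var}_{\gamma_n}(g)\leq\frac18 .
\end{equation}

\section{Proof of the main result}\label{sec-main}
The integral in Theorem~\ref{thm-smooth} depends continuously on the
density $f\in L_1(\gamma_n)$, since $Q_t$ is a contraction of
$L_1(\gamma_n)$ and $v\mapsto v^2/(v+r)^2$ is Lipschitz on $\R_+$. We
may therefore assume that $f$, and hence $F$, is a regular density.

Fix $r>1$ and set
\[
a=\left(\frac F{F+r}\right)^2,\qquad
h=\left(\frac r{F+r}\right)^2,\qquad
m=\int a\,d\gamma_n .
\]
The functions $a$ and $h$ belong to $\mathcal A$ and take values in
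$[0,1]$. They are smooth substitutes for the indicators of $\{F>r\}$
and of its complement, chosen so that $r\nabla a=-F\nabla h$. Indeed
both sides equal $2r^2F(F+r)^{-3}\nabla F$. Consequently
\begin{equation}\label{chain}
r\,\nabla Q_sa=-\e^{-s}Q_s(F\nabla h).
\end{equation}
Consider the energy
\begin{equation}\label{energy}
\mathcal E=\int_0^\infty\!\!\int\frac{|\nabla Q_sa|^2}{Q_sF}\,d\gamma_n\,ds .
\end{equation}
We first bound it from above.
\begin{prop}\label{prop1}
If $F=Q_tf$ for a regular density $f$, then
\[
\mathcal E\leq\frac1{8\sigma^2r^2} .
\]
\end{prop}
On the other hand, $a$ starts out essentially carried by the set where
$F\geq r$, and the semigroup flattens $F$ to the constant $1$. The
second estimate says that this descent costs an energy of order
$m^2\log r$.
\begin{prop}\label{prop2}
For every regular density $F$,
\[
m^2\log r\leq4\mathcal E+\frac1{2r^2} .
\]
\end{prop}
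As $\sigma\leq1$, the two propositions give
$m^2\log r\leq1/(\sigma r)^2$, and this is Theorem~\ref{thm-smooth}.

\section{Proof of the energy estimate}
We prove Proposition~\ref{prop1}. Let $Y,Y',G,G'$ be independent
standard Gaussian vectors and put
\[
X=\e^{-t}Y+\sigma G,\qquad X'=\e^{-t}Y'+\sigma G' .
\]
Then $X,X'$ are independent standard Gaussian vectors, and
$X_s=\e^{-t}Y_s+\sigma G_s$. By~\eqref{cond} we have
$\E[f(Y)\mid X,X']=\E[f(Y)\mid X]=F(X)$. A second use of~\eqref{cond}
gives, for every $g\in\mathcal A$,
\begin{equation}\label{bayes}
Q_s(Fg)(X_s)=\E[f(Y)\,g(X)\mid X_s].
\end{equation}
For $y\in\R^n$ let $h_y(z)=h(\e^{-t}y+\sigma z)$, so that
$\sigma\nabla h(X)=\nabla h_Y(G)$. Applying~\eqref{cond} to the pair
$(G,G_s)$, which is independent of $(Y,Y')$, we get
\[
\sigma\,\e^{-s}\,\E[\nabla h(X)\mid Y,Y',G_s]=(\nabla Q_sh_Y)(G_s).
\]
Since $X_s$ and $f(Y)$ are functions of $(Y,Y',G_s)$, it follows
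from~\eqref{chain} and~\eqref{bayes} that
\[
\sigma r\,(\nabla Q_sa)(X_s)
=-\E\big[f(Y)\,(\nabla Q_sh_Y)(G_s)\bigm|X_s\big].
\]
Moreover $\E[f(Y)\mid X_s]=Q_sF(X_s)$, by~\eqref{bayes} with $g=1$. So
the Cauchy--Schwarz inequality yields
\[
\sigma^2r^2\,\frac{|\nabla Q_sa|^2}{Q_sF}(X_s)
\leq\E\big[f(Y)\,|\nabla Q_sh_Y|^2(G_s)\bigm|X_s\big].
\]
Take expectations and integrate in $s$. Since $G_s$ is a standard
Gaussian vector independent of $Y$, and $0\leq h_y\leq1$,
inequality~\eqref{var} gives
\[
\sigma^2r^2\,\mathcal E
\leq\E\left[f(Y)\int_0^\infty\!\!\int|\nabla Q_sh_Y|^2\,d\gamma_n\,ds\right]
\leq\frac18\,\E[f(Y)]=\frac18 ,
\]
as claimed. \qed

\section{Proof of Proposition~\ref{prop2}}
Let $\lambda=m/2$, which is positive, and define
\begin{equation}\label{Psi}
\Psi(u,v)=(u-\lambda v)\,\ell(v),\qquad
\ell(v)=\log\left(1+\frac rv\right).
\end{equation}
We have $\ell'=\frac1{v+r}-\frac1v$ and
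$\ell''=\frac1{v^2}-\frac1{(v+r)^2}\geq0$, whence
\[
(v\ell)''=2\ell'+v\ell''=-\frac{r^2}{v(v+r)^2}=-v(\ell')^2 .
\]
Thus $\Psi_{uu}=0$, $\Psi_{uv}=\ell'$, and
$\Psi_{vv}\geq\lambda v(\ell')^2$ when $u\geq0$. Apply~\eqref{flow}
with $u=Q_sa$ and $v=Q_sF$, and complete the square:
\[
\frac d{ds}\int\Psi(u,v)\,d\gamma_n
\leq-\int\Big(2\langle\nabla u,\ell'(v)\nabla v\rangle
+\lambda v\,|\ell'(v)\nabla v|^2\Big)\,d\gamma_n
\leq\frac1\lambda\int\frac{|\nabla u|^2}v\,d\gamma_n .
\]
Integrating over $s\in(0,\infty)$, we obtain
\[
\Psi(m,1)\leq\frac{\mathcal E}\lambda+\int\Psi(a,F)\,d\gamma_n .
\]
The left--hand side equals $\frac m2\log(1+r)$. On the right,
$a\leq F^2/r^2$ and $\ell(F)\leq r/F$, so that
$\Psi(a,F)\leq a\,\ell(F)\leq F/r$ and the integral is at most $1/r$.
Multiplying by $2m$ gives
\[
m^2\log(1+r)\leq4\mathcal E+\frac{2m}r .
\]
Finally $(F+r)^2\geq4rF$, so $a\leq F/(4r)$ and $m\leq1/(4r)$. This
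proves Proposition~\ref{prop2}, and the proof of
Theorem~\ref{thm-main} is complete. \qed

\section{Proof of Theorem~\ref{thm-semi}}\label{sec-semi}
Assume first that $F$ is a regular density, and define
$a,h,m,\mathcal E$ as in Section~\ref{sec-main}. We claim that
\begin{equation}\label{semi-energy}
\mathcal E\leq\frac{1+\beta}{8r^2} .
\end{equation}
Together with Proposition~\ref{prop2} this gives
\begin{equation}\label{semi-smooth}
\int\left(\frac F{F+r}\right)^2d\gamma_n
\leq\frac{\sqrt{1+\beta}}{r\sqrt{\log r}} ,
\end{equation}
which implies the theorem as before.

The proof of~\eqref{semi-energy} is an argument of Cram\'er--Rao type.
For $x\in(\R^n)^N$ let $Sx=(x_1+\dots+x_N)/\sqrt N$, and consider the
probability measure
\[
\nu(dx)=F(Sx)\,\gamma_{nN}(dx)=\e^{-W(x)}\,dx .
\]
Since $|Sx|\leq|x|$, we have $\nabla^2W\leq(1+\beta)\,\mathrm{id}$.
Let $H=h\circ S$ and let $U$ be the vector field with blocks
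\[
U_i=\E_\nu[\nabla_{x_i}H\mid x_1,\dots,x_{i-1}]
=\frac1{\sqrt N}\,\frac{Q_{s_i}(F\nabla h)}{Q_{s_i}F}
\left(\frac{x_1+\dots+x_{i-1}}{\sqrt{i-1}}\right),
\]
where $\e^{-2s_i}=(i-1)/N$. For $i=1$ this is a constant, with the
convention $Q_\infty g=\int g\,d\gamma_n$. The coordinates of $U$ are
bounded with bounded derivatives. Moreover
\[
\int|U|^2\,d\nu=\frac1N\sum_{i=1}^NJ(s_i),\qquad\text{where}\quad
J(s)=\int\frac{|Q_s(F\nabla h)|^2}{Q_sF}\,d\gamma_n .
\]
The function $J$ is continuous on $[0,\infty]$. So as $N\to\infty$
these Riemann sums tend to $2\int_0^\infty\e^{-2s}J(s)\,ds$, which
equals $2r^2\mathcal E$ by~\eqref{chain}.

Let $\delta U=\langle\nabla W,U\rangle-\mathrm{div}\,U$, so that
$\delta$ is the adjoint of $\nabla$ in $L_2(\nu)$. Writing $DU$ for
the Jacobian matrix, direct differentiation gives the classical
identity
\[
\langle\nabla\delta U,U\rangle
=\langle\nabla^2W\,U,U\rangle+\mathrm{tr}\big((DU)^2\big)
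+\delta\big((DU)U\big).
\]
The trace vanishes because $DU$ is strictly triangular, and the last
term has integral $0$. Hence
$\int(\delta U)^2\,d\nu\leq(1+\beta)\int|U|^2\,d\nu$. By the
definition of $U$ and Cauchy--Schwarz,
\[
\int|U|^2\,d\nu=\int\langle\nabla H,U\rangle\,d\nu
=\int\left(H-\tfrac12\right)\delta U\,d\nu
\leq\frac12\left((1+\beta)\int|U|^2\,d\nu\right)^{1/2}.
\]
Thus $\int|U|^2\,d\nu\leq(1+\beta)/4$, and letting $N\to\infty$
gives~\eqref{semi-energy}.

It remains to remove the regularity assumption. We may suppose
$\beta>0$, the case $\beta=0$ following in the limit. Let $(z_i)$ be a
dense sequence in $\R^n$ and put
\[
g_i(x)=F(z_i)\,
\e^{\langle\nabla\log F(z_i),\,x-z_i\rangle-\beta|x-z_i|^2/2},\qquad
F_k=\frac1k+\Big(\frac1k\sum_{i=1}^kg_i^k\Big)^{1/k}.
\]
The Hessian bound gives $g_i\leq F$, and $\sup_ig_i=F$ by continuity.
So $F_k\leq F+1$ and $F_k\to F$ pointwise, hence in $L_1(\gamma_n)$.
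The second term of $F_k$ has the form $\e^{\psi(x)-\beta|x|^2/2}$,
where $\psi$ is convex and has bounded derivatives of every positive
order. Therefore $F_k\in\mathcal A$, and $\e^{\beta|x|^2/2}F_k$ is
log--convex, being a sum of two log--convex functions. So
$F_k/\int F_k\,d\gamma_n$ is a regular density obeying the same
Hessian bound as $F$. It satisfies~\eqref{semi-smooth}, and this
inequality passes to the limit in $L_1(\gamma_n)$. \qed

\end{document}
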